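\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{Extremal self-dual codes of length $24m$ and extremal lattices of dimension $24m$ are generated by their minimal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $m$, a self-dual $[24m,12m,4m+4]$ code is generated by its codewords of minimum weight, and that an extremal even unimodular lattice of dimension $24m$ is generated by its minimal vectors. This was known for $m\leq 6$ in the case of codes and for $m\leq 4$ in the case of lattices. Hence an extremal code of length $24m$ is determined by its $5$-design of minimum weight and has the same automorphism group. The proofs compare two weighted counts of the short vectors in a coset, and they need no computer search.
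\end{abstract}

\end{frontmatter}

\section{Introduction}

A subspace $\CC$ of $\F_2^n$ is a \emph{self-dual code} if $\CC=\CC^\perp$, and it is \emph{doubly-even} if all its weights are multiples of $4$. The minimum distance of a doubly-even self-dual code is at most $4\lfloor n/24\rfloor+4$ \cite{MS}. In the same way, the minimum norm of an even unimodular lattice in $\R^n$ is at most $2\lfloor n/24\rfloor+2$ \cite{MOS}. Codes and lattices for which equality holds are called \emph{extremal}. The case $n=24m$ has received most attention. Here every self-dual $[24m,12m,4m+4]$ code is doubly-even \cite{Rains} and its words of minimum weight form a $5$-design \cite{AM}, while the minimal vectors of an extremal lattice form a spherical $11$-design \cite{Venkov}. Such codes are known for $m\leq2$ and such lattices for $m\leq3$ \cite{Nebe}. They are excluded for $m\geq154$ \cite{Zhang} and for $24m>163264$ \cite{JR}, respectively.

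The first open case for codes is length $72$ \cite{Sloane}, and it has mostly been studied through the automorphism group. Borello \cite{Borello} showed that this group has order at most $5$. Baek and Kim \cite{BK} have lowered the bound to $2$, and they report an announcement by Tomar that the group is trivial. It is therefore of interest to know what can be proved about extremal codes and lattices with no assumption of symmetry, and for all $m$ at once.

A basic question of this kind is whether the shortest vectors generate the whole code or lattice. So far it has been treated one dimension at a time. For lattices the answer is positive for the Leech lattice, in dimension $32$ (Venkov \cite{Venkov32}, Ozeki \cite{Oz32}), in dimension $48$ (Ozeki \cite{Oz48}) and in dimensions $56$, $72$ and $96$ (Kominers \cite{K09}). In dimension $40$ it can be negative \cite{Oz40}. In dimension $120$ the first two shells together are known to generate \cite{KA}. See \cite{EK10,K26} for results on the second shell; the first of these papers also cites unpublished work of Elkies on the span of the minimal vectors in dimensions $40$, $80$ and $120$. For codes the answer is positive in lengths $8,24,32,48,56,72,96$ (Elkies and Kominers \cite{EK15}) and in lengths $24m$ with $m\leq6$ (Harada \cite{Harada}). The method of these papers is to solve the linear equations given by the design property. The number of such equations is bounded, while the number of unknowns grows with $m$.

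In this paper we answer the question for all multiples of $24$.

\begin{theorem}\label{main}
Let $m\geq1$.
\begin{itemize}
\item[(a)] Every self-dual $[24m,12m,4m+4]$ code is generated by its codewords of weight $4m+4$.
\item[(b)] Every extremal even unimodular lattice of dimension $24m$ is generated by its vectors of norm $2m+2$.
\end{itemize}
\end{theorem}

Part (a) is a special case of Theorem \ref{codes}: a doubly-even self-dual code of length $n$ and minimum distance $d\geq8$ is generated by its codewords of weight at most $n/2-2d+12$. We do not decide the existence of an extremal code or lattice for any new value of $m$.

The idea is the same in both parts. If the shortest vectors do not generate, then some nontrivial character is equal to $1$ on all of them. We compute two sums, with different nonnegative weights, over the short vectors of the corresponding coset (for lattices, of all its nonzero multiples). The two values turn out to be incompatible with the ratio of the weights.

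For codes the sums come from annihilator polynomials in the sense of Delsarte \cite{Delsarte}. Similar polynomials were used to bound the minimum distance in \cite{Ward,KL}, and the power series of Lemma \ref{moment} is of the kind which occurs in \cite{Rains,BN}. For lattices one sum comes from the formula of Petersson and Rademacher, and the other from a constant term argument which goes back to Siegel \cite{Siegel}. As in the earlier papers, we also use the design property, but only to rule out very short vectors.

\section{Basic definitions and notations}

We use the following notations:
\begin{itemize}
\item $\wt(v)$ is the Hamming weight of $v\in\F_2^n$, and $\one$ is the all-ones vector;
\item $Q(v):=(v\cdot v)/2$ is half the norm of $v\in\R^n$, and $M^\#$ is the dual of a lattice $M$;
\item $[z^i]G$ is the coefficient of $z^i$ in a series $G$;
\item $\sigma(i)$ is the sum and $\sigma_0(i)$ the number of the divisors of $i$;
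\item $\e(t):=\exp(2\pi\sqrt{-1}\,t)$ and $q^t:=\e(t\tau)$, with $\tau$ in the upper half-plane;
\item $\Delta:=q\prod_{i\geq1}(1-q^i)^{24}$ and $E_2:=1-24\sum_{i\geq1}\sigma(i)q^i$.
\end{itemize}
We put $f(t):=0$ for $t\leq0$ and
$$f(t):=2\pi\sqrt t\,I_1(4\pi\sqrt t)=\sum_{k\geq1}\frac{(4\pi^2t)^k}{k!\,(k-1)!}\qquad\text{for }t>0.$$
This function is convex and nondecreasing on $\R$. The series gives
$$f(\tfrac14)\approx250.8,\quad f(1)\approx196551,\quad f(2)\approx4.299\cdot10^7,\quad f(3)\approx2.593\cdot10^9,$$
and we need only that
\begin{equation}\label{values}
\frac{24f(\frac14)}{f(1)}<\frac1{32},\qquad \frac{f(2)}{f(1)}>210,\qquad\frac{f(3)}{f(2)}>60.
\end{equation}

The following formula is classical \cite{Petersson,Rademacher}. It is the residue theorem for the product of $\Phi$ with the Poincar\'e series of weight $2$ and index $-1$, for which see \cite[Chapter 5]{Rankin}.

\begin{theorem}[Petersson, Rademacher]\label{PR}
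Let $\Phi$ be holomorphic on the upper half-plane, meromorphic at the cusps, and invariant under $\tau\mapsto\tau+1$ and under a congruence subgroup of $\SL_2(\Z)$. For $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$ write
$$\Phi(\tau)=\sum_t\varphi_{c,d}(t)\,\e\big(t(\gamma\tau-a/c)\big).$$
Then
$$[q^1]\Phi=\sum_{c\geq1}\ \sum_{d\in(\Z/c\Z)^\times}\e(d/c)\sum_{t>0}\varphi_{c,d}(-t)\,f(t/c^2).$$
\end{theorem}

For an integer $\nu$, let $S(\nu;c):=\sum_{ad\equiv1\,(c)}\e((d+\nu a)/c)$ be the Kloosterman sum. Weil's bound \cite[Corollary 11.12]{IK} states that
\begin{equation}\label{weil}
|S(\nu;c)|\leq\sigma_0(c)\sqrt c.
\end{equation}

\section{Preliminary observations on codes}

Let $\CC$ be a doubly-even self-dual code of length $n$ and minimum distance $d\geq8$, and put $s:=d-4$. Then $s$ is a positive multiple of $4$, and $6s\leq n$ by \cite{MS}. For $c\in\CC$ put
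$$u(c):=\frac{n-2\,\wt(c)}8.$$
This is an integer. We have $\one\in\CC$ and $u(c+\one)=-u(c)$.

\begin{definition}
Let $P_1(u):=u$, $P_2(u):=u^2/2$ and, for $k\geq3$,
$$P_k(u):=P_{k-2}(u)\,\frac{u^2-\lfloor(k-1)/2\rfloor^2}{k(k-1)}.$$
Furthermore let
$$G_k(z):=\begin{cases}(1+6z+z^2)(1-z^2)^{-k-1}(1-z)^{3k-n/2}&\text{if $k$ is even},\\
(1-z^2)^{-k-1}(1-z)^{3k+2-n/2}&\text{if $k$ is odd}.\end{cases}$$
\end{definition}

The polynomial $P_k$ has the parity of $k$. It vanishes at the integers $u$ with $|u|<k/2$ and is positive at the integers $u\geq k/2$.

\begin{lemma}\label{moment}
Let $x\in\F_2^n$ and $k\geq1$ with $k\equiv\wt(x)\pmod2$. Then
$$8^k\sum_{c\in\CC}(-1)^{x\cdot c}P_k(u(c))=|\CC|\sum_{v\in x+\CC}[z^{(k-\wt(v))/2}]G_k.$$
\end{lemma}

\begin{proof}
Put $w:=\tanh\vartheta$. The MacWilliams identity for the coset $x+\CC$ reads
$$\sum_{c\in\CC}(-1)^{x\cdot c}\exp(8\vartheta u(c))=|\CC|\,(1-w^2)^{-n/2}\sum_{v\in x+\CC}w^{\wt(v)}.$$
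All weights in $x+\CC$ have the parity of $k$. So we may replace $\exp$ by $\cosh$ if $k$ is even and by $\sinh$ if $k$ is odd. With $\xi:=2\sinh4\vartheta$ we have the Chebyshev expansions
$$\cosh(8\vartheta u)=1+\sum_{j\ \text{even}}P_j(u)\xi^j,\qquad\frac{\sinh(8\vartheta u)}{\cosh4\vartheta}=\sum_{j\ \text{odd}}P_j(u)\xi^j.$$
We divide the identity by $\cosh4\vartheta$ if $k$ is odd, multiply it by $\xi^{-k-1}d\xi$ and take residues at $0$. Since
$$\xi=\frac{8w(1+w^2)}{(1-w^2)^2},\qquad\cosh4\vartheta=\frac{1+6w^2+w^4}{(1-w^2)^2},\qquad d\xi=\frac{8\cosh4\vartheta}{1-w^2}\,dw,$$
a vector $v$ contributes $8^{-k}|\CC|\,[w^{k-\wt(v)}]G_k(w^2)$ to the right-hand side.
\end{proof}

Put $U(z):=z(1+z)^2(1-z)^{-4}=\sum_{r\geq1}U_rz^r$. All the $U_r$ are positive, and
\begin{equation}\label{shift}
zG_{k-2}=UG_k.
\end{equation}

\begin{lemma}\label{mono}
Let $k\in\{s-1,s\}$ and $g_i:=[z^i]G_k$. Then $g_i>0$ for all $i\geq0$, and the numbers $h_i:=[z^i](UG_k)/g_i$ satisfy $h_{i+2}>h_i$ for all $i\geq0$.
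\end{lemma}

\begin{proof}
Since $6s\leq n$, the series $G_k$ is obtained from $(1-z^2)^{-k-1}$ by at least one multiplication by $1+6z+z^2$ or by $(1-z)^{-1}$, and by no other operation. Hence $g_i>0$. We put $g_i:=0$ for $i<0$ and claim that
\begin{equation}\label{tp}
g_{j+2}\,g_i\geq g_{i+2}\,g_j\qquad\text{for all }j<i.
\end{equation}
This holds for the coefficients $\alpha_i$ of $(1-z^2)^{-k-1}$. Indeed, both sides vanish if $i$ or $j$ is odd, and the sequence $\alpha_{2i}=\binom{k+i}{i}$ is log-concave.

Now suppose that \eqref{tp} holds for a sequence $\alpha$. Let $\beta$ be a nonnegative log-concave sequence without internal zeros, such as $(1,6,1)$ or $(1,1,\ldots)$. By the Cauchy--Binet formula, the difference of the two sides of \eqref{tp} for the convolution of $\alpha$ and $\beta$ is
$$\sum_{j'<i'}(\alpha_{j'+2}\alpha_{i'}-\alpha_{i'+2}\alpha_{j'})(\beta_{j-j'}\beta_{i-i'}-\beta_{i-j'}\beta_{j-i'})\geq0.$$
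This proves the claim.

Finally $h_i=\sum_{r\geq1}U_rg_{i-r}/g_i$. By \eqref{tp} no term of this sum decreases when $i$ is replaced by $i+2$, and the term with $r=i+2$ increases strictly.
\end{proof}

\section{The codewords of small weight}

We keep the notation of the previous section. Let
$$\mathcal{S}:=\{c\in\CC\mid u(c)\geq s/2-1\}=\{c\in\CC\mid\wt(c)\leq n/2-2d+12\}.$$
Since $6s\leq n$, this set contains $0$ and the words of weight $d$. So $u$ takes at least two values on $\mathcal S$, and all its values are positive.

Fix $\varepsilon\in\{0,1\}$ and put $k:=s-\varepsilon$ and $I:=(k-\varepsilon)/2\geq1$. With $g_i$ and $h_i$ as in Lemma \ref{mono} we have $h_I>0$. Define
$$R(u):=8^kh_IP_k(u)-8^{k-2}P_{k-2}(u).$$
For $l\geq0$ with $l\equiv\varepsilon\pmod2$ define
$$\rho(l):=\begin{cases}g_i(h_I-h_i)&\text{if }l=k-2i\leq k,\\0&\text{if }l>k.\end{cases}$$
Note that $\rho(\varepsilon)=0$.

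Let $y\in\F_2^n$ with $\wt(y)\equiv\varepsilon\pmod2$. The polynomials $P_k$ and $P_{k-2}$ vanish at $u(c)$ unless $c$ or $c+\one$ lies in $\mathcal S$. Moreover $(-1)^{y\cdot c}R(u(c))$ does not change when $c$ is replaced by $c+\one$. So Lemma \ref{moment} and \eqref{shift} give
\begin{equation}\label{key}
2\sum_{c\in\mathcal S}(-1)^{y\cdot c}R(u(c))=|\CC|\sum_{v\in y+\CC}\rho(\wt(v)).
\end{equation}

\begin{lemma}\label{sign}
We have $\rho(l)>0$ for all $l\equiv\varepsilon\pmod 2$ with $\varepsilon<l\leq k$. The sum $\sum_{c\in\mathcal S}R(u(c))$ is zero if $\varepsilon=0$ and negative if $\varepsilon=1$.
\end{lemma}

\begin{proof}
The mean of $(-1)^{y\cdot c}$ over the vectors $y$ of weight $l$ is $K_l(u(c))$, where
$$K_0=1,\quad K_1=\frac{8u}n,\quad K_2=\frac{64u^2-n}{n(n-1)},\quad K_3=\frac{8u(64u^2-3n+2)}{n(n-1)(n-2)}.$$
If $\wt(y)\leq3$, then every other vector of $y+\CC$ has weight at least $d-3>k$. Averaging \eqref{key} we get
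\begin{equation}\label{avg}
2\sum_{c\in\mathcal S}(K_lR)(u(c))=|\CC|\,\rho(l)\qquad\text{for }l\in\{\varepsilon,\varepsilon+2\}.
\end{equation}
In particular the sum of $K_\varepsilon R$ over $\mathcal S$ is zero. This proves the last assertion for $\varepsilon=0$.

By the recursion for $P_k$, the polynomial $R$ is a positive multiple of $(u^2-u_0^2)P_{k-2}$ for some $u_0>0$. Since $P_{k-2}(u(c))>0$ on $\mathcal S$, the number $R(u(c))$ has the sign of $u(c)-u_0$. Hence, for every strictly increasing function $\psi$ on the positive reals,
$$\sum_{c\in\mathcal S}(\psi K_\varepsilon R)(u(c))=\sum_{c\in\mathcal S}\big(\psi(u(c))-\psi(u_0)\big)(K_\varepsilon R)(u(c))>0.$$
The inequality is strict because $u$ takes at least two values on $\mathcal S$.

For $\varepsilon=1$, the choice $\psi=-1/K_1$ gives the last assertion. For both values of $\varepsilon$, the choice $\psi=K_{\varepsilon+2}/K_\varepsilon$ and \eqref{avg} give $\rho(\varepsilon+2)>0$, that is, $h_{I-1}<h_I$. By Lemma \ref{mono} we then have $h_i<h_I$ for all $0\leq i<I$, which is the first assertion.
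\end{proof}

We can now prove the result on codes.

\begin{theorem}\label{codes}
A doubly-even self-dual code of length $n$ and minimum distance $d\geq8$ is generated by its codewords of weight at most $n/2-2d+12$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal S$ does not generate $\CC$. Then some $x\notin\CC$ is orthogonal to $\mathcal S$. Let $\varepsilon$ be the parity of $\wt(x)$, and consider \eqref{key} with $y=x$. By Lemma \ref{sign} its right-hand side is nonnegative. If $\varepsilon=1$ its left-hand side is negative, which is a contradiction.

If $\varepsilon=0$ the left-hand side is zero. Since $0\notin x+\CC$, Lemma \ref{sign} shows that $x+\CC$ has no vector of weight at most $k$. So the right-hand side in Lemma \ref{moment} is zero. But the left-hand side there is
$$2\cdot8^k\sum_{c\in\mathcal S}P_k(u(c))\geq2\cdot8^kP_k(n/8)>0,$$
and we have a contradiction again.
\end{proof}

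For $n=24m$ and $d=4m+4$ the bound equals $d$, so Theorem \ref{main}(a) follows. For extremal doubly-even codes of lengths $24m+8$ and $24m+16$ with $m\geq1$, the bound equals $d+4$ and $d+8$ respectively.

\begin{coro}
Let $\CC$ be a self-dual $[24m,12m,4m+4]$ code and let $\mathcal D$ be the $5$-design formed by its words of minimum weight. Then $\mathcal D$ has $2$-rank $12m$ and $\Aut(\mathcal D)=\Aut(\CC)$. Two such codes are equivalent if and only if their designs are isomorphic.
\end{coro}

\section{Preliminary observations on lattices}

Let $L$ be an extremal even unimodular lattice of dimension $24m$, so that $Q(v)\geq m+1$ for all $v\in L\setminus\{0\}$. Theorem \ref{main}(b) is known for $m\leq4$ (see \cite{CS,Oz48,K09}), so we assume $m\geq5$.

Suppose that the minimal vectors do not generate $L$. Then they lie in a sublattice $M$ of some prime index $p$. We have $M^\#=L+\Z x$ for a vector $x\notin L$ with $px\in L$. Put
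$$Y:=M^\#\setminus L=\bigcup_{r=1}^{p-1}(rx+L),\qquad\theta_y(\tau):=\sum_{v\in L}\e(y\cdot v)\,q^{Q(v)}.$$
For $y\in M^\#$ the series $\theta_y$ is a modular form of weight $12m$ for a congruence subgroup. Since $M$ contains the minimal vectors,
\begin{equation}\label{hyp}
\theta_y/\Delta^m=\theta_0/\Delta^m+O(q^2)\qquad\text{for all }y\in M^\#.
\end{equation}

Write $\Delta^{-m}=\sum_{j\geq0}b_jq^{j-m}$, and put $b_j:=0$ for $j<0$. The $b_j$ with $j\geq0$ are positive, and logarithmic differentiation gives
\begin{equation}\label{rec}
24\sum_{i\geq1}\sigma(i)\,b_{j-i}=\frac jm\,b_j.
\end{equation}

\begin{definition}
For $t\in\R$ let
$$A(t):=\sum_{j\geq0}b_jf(t-j),\qquad B(t):=24\sum_{j\geq0}b_j\max(t-j,0).$$
Let $\tilde A$ be the function which agrees with $A$ on $\Z$ and is affine between consecutive integers.
\end{definition}

The functions $\tilde A$ and $B$ are nonnegative and nondecreasing, and they vanish for $t\leq0$. The function $B$ is also affine between consecutive integers. We will bound the sum of $\tilde A(m-Q(y))$ over $Y$ from below and the sum of $B(m-Q(y))$ from above. For this we need the expansion of $\theta_y$ at an arbitrary cusp.

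\begin{lemma}\label{transf}
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$, and put $\tau':=\gamma\tau$. Then
$$\frac{\theta_y(\tau)}{\Delta(\tau)^m}=\frac1{\Delta(\tau')^m}\sum_{w\in L}\e\Big(\frac{aQ(w)}c\Big)\,\e\big(Q(w-cy)(\tau'-a/c)\big).$$
\end{lemma}

\begin{proof}
Put $z:=\tau+d/c$, so that $\tau'-a/c=-1/(c^2z)$. Poisson summation over each coset of $cL$ in $L$ gives
$$\theta_y(\tau)=\kappa(z)\sum_{w\in L}\Gamma(w)\,\e\Big(-\frac{Q(w-cy)}{c^2z}\Big),\qquad\Gamma(w):=\sum_{v\in L/cL}\e\Big(\frac{w\cdot v-dQ(v)}c\Big),$$
where $\kappa(z)$ does not depend on $y$. The substitution $v\mapsto v+aw$ shows that $\Gamma(w)=\e(aQ(w)/c)\,\Gamma(0)$. So the formula holds up to a factor which does not depend on $y$. For $y=0$ it expresses the invariance of $\theta_0/\Delta^m$ under $\SL_2(\Z)$, so this factor is $1$.
\end{proof}

\begin{lemma}\label{lower}
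We have
$$\sum_{y\in Y}\tilde A(m-Q(y))\geq\frac{10}{11}\,(p-1)\,A(m).$$
\end{lemma}

\begin{proof}
By Theorem \ref{PR} and Lemma \ref{transf}, for $y\in M^\#$ the coefficient $[q^1](\theta_y/\Delta^m)$ equals
\begin{equation}\label{exact}
\sum_{c\geq1}\ \sum_{w\in L}\ \sum_{j\geq0}b_j\,S(Q(w)+j-m;c)\,f\Big(\frac{m-Q(w-cy)-j}{c^2}\Big).
\end{equation}
The terms with $c=1$ add up to $\sum_wA(m-Q(w-y))$. We bound the others by means of \eqref{weil} and of the function
$$A^*(t):=\sum_{c\geq2}\sigma_0(c)\sqrt c\ \sum_{j\geq0}b_j\,f\Big(\frac{t-j}{c^2}\Big).$$

By convexity $f(t/c^2)\leq4c^{-2}f(t/4)$ for $c\geq2$. The ratio $f(t/4)/f(t)$ is decreasing for $t>0$, because the power series of $f$ has positive coefficients. Furthermore
$$4\sum_{c\geq2}\sigma_0(c)c^{-3/2}=4\big(\zeta(3/2)^2-1\big)<24.$$
Hence \eqref{values} gives $A^*(J)\leq A(J)/32$ for every integer $J$. Since $A+A^*$ is convex, it follows that $A+A^*\leq\frac{33}{32}\tilde A$ on $\R$.

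For $y=0$ only $w=0$ contributes to \eqref{exact}, so the real number \eqref{exact} is at least $A(m)-A^*(m)$. By \eqref{hyp} it has the same value for $y=rx$. We sum over $r=1,\ldots,p-1$. If $p\nmid c$, the vectors $w-crx$ run once through $Y$. If $p\mid c$, they run $p-1$ times through $L$, and only the zero vector contributes. Therefore
$$(p-1)\big(A(m)-A^*(m)\big)\leq\sum_{y\in Y}(A+A^*)(m-Q(y))+(p-1)A^*(m).$$
So $\frac{30}{32}(p-1)A(m)\leq\frac{33}{32}\sum_{y\in Y}\tilde A(m-Q(y))$.
\end{proof}

\begin{lemma}\label{upper}
We have
$$\sum_{y\in Y}B(m-Q(y))\leq\frac32\,(p-1)\,b_m.$$
\end{lemma}

\begin{proof}
The lattice $M$ is even, it has determinant $p^2$, and $Q(M^\#)\subseteq p^{-2}\Z$. So its theta series $\theta_M$ is a modular form of weight $12m$ for $\Gamma_0(p^2)$, with trivial character. Put
$$\Phi:=\frac{\theta_M-\theta_0}{\Delta^m}=\frac1p\sum_{r=1}^{p-1}\frac{\theta_{rx}-\theta_0}{\Delta^m},\qquad\omega:=\big(E_2(\tau)-p^2E_2(p^2\tau)\big)\,d\tau.$$
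Then $\Phi\omega$ is a differential on the modular curve $X_0(p^2)$, with poles only at the cusps. The cusps are $\infty$, $0$ and $-d/p$ for $1\leq d\leq p-1$. The cusp $0$ has width $p^2$ and the others have width $1$. By the residue theorem, the constant terms of $\Phi\omega$ at the cusps, multiplied by the widths, add up to zero. By \eqref{hyp} the cusp $\infty$ contributes nothing. To expand $\omega$ at the other cusps we use that $(E_2(\tau)-3/(\pi\,\mathrm{Im}\,\tau))\,d\tau$ is invariant under $\SL_2(\Z)$.

\medskip
\emph{The cusp $0$.} With $\tau':=-1/\tau$, Lemma \ref{transf} gives
$$\Phi=\frac1{p\,\Delta(\tau')^m}\Big(\sum_{y\in Y}\e(Q(y)\tau')-(p-1)\theta_0(\tau')\Big),$$
and $\omega=(E_2(\tau')-p^{-2}E_2(\tau'/p^2))\,d\tau'$. For $t\in p^{-2}\Z$ put
$$H(t):=\sum_{j\geq0}b_j\,[q^{t-j}]\big(E_2(\tau)-p^{-2}E_2(\tau/p^2)\big).$$
Then $H(t)=0$ for $t<0$, and the contribution of this cusp is
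\begin{equation}\label{cusp0}
p\Big(\sum_{y\in Y}H(m-Q(y))-(p-1)H(m)\Big).
\end{equation}

If $t\notin\Z$, then
$$H(t)=24p^{-2}\sum_{0\leq j<t}b_j\,\sigma(p^2(t-j))\geq B(t).$$
If $J$ is an integer with $0\leq J\leq m$, then
$$H(J)=(1-p^{-2})\,b_J+24p^{-2}\sum_{i\geq1}\big(\sigma(p^2i)-p^2\sigma(i)\big)\,b_{J-i}.$$
Now $p^2i+\sigma(i)\leq\sigma(p^2i)\leq(p^2+p+1)\sigma(i)$. Using \eqref{rec} we obtain
$$H(J)\geq B(J)+(1-p^{-2})\Big(1-\frac Jm\Big)b_J\geq B(J),\qquad H(m)\leq\Big(1+\frac1p\Big)b_m.$$
Hence \eqref{cusp0} is real and at least
$$p\sum_{y\in Y}B(m-Q(y))-(p^2-1)\,b_m.$$

\medskip
\emph{The cusps $-d/p$.} Take $\gamma=\left(\begin{smallmatrix}a&*\\p&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\tau':=\gamma\tau$. Since $prx\in L$, Lemma \ref{transf} gives
$$\Phi=\frac1{p\,\Delta(\tau')^m}\sum_{r=1}^{p-1}(\zeta_r-1)+O(\e(\tau')),\qquad\zeta_r:=\e\big(aQ(prx)/p\big),$$
and each $\zeta_r$ is a $p$-th root of unity. From $p^2\tau+pd=-1/(\tau'-a/p)$ we get
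$$\omega=\big(E_2(\tau')-E_2(\tau'-a/p)\big)\,d\tau'.$$
By \eqref{rec} with $j=m$, the constant term of $\Delta(\tau')^{-m}E_2(\tau')$ is zero, and that of $\Delta(\tau')^{-m}E_2(\tau'-a/p)$ is $(1-\eta)b_m$ for some $\eta$ with $|\eta|\leq1$. So this cusp contributes
$$\frac{b_m}p\sum_{r=1}^{p-1}(1-\zeta_r)(1-\eta).$$
The real part of $(1-\zeta_r)(1-\eta)$ is at least $\frac12|1-\zeta_r|^2-|1-\zeta_r|$. This is always at least $-\frac12$, and it is zero if $p=2$.

\medskip
We add the real parts of all the contributions. For $p=2$ we get $\sum_YB(m-Q(y))\leq\frac32b_m$. For $p\geq3$ we get
$$\sum_{y\in Y}B(m-Q(y))\leq(p-1)\Big(1+\frac1p+\frac{p-1}{2p^2}\Big)b_m\leq\frac32(p-1)\,b_m.\qedhere$$
\end{proof}

\section{Description of the estimates}

We keep the assumptions of the previous section, and we show that Lemmas \ref{lower} and \ref{upper} contradict each other. The vectors $y\in Y$ with $Q(y)\geq\lfloor m/2\rfloor$ are handled by comparing $\tilde A$ with $B$, and the shorter ones by a packing argument.

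\begin{lemma}\label{ratio}
For $1\leq j\leq m$ we have
$$\frac78\cdot\frac j{24m}\leq\frac{b_{j-1}}{b_j}\leq\frac j{24m}\leq\frac1{24}.$$
\end{lemma}

\begin{proof}
The upper bound follows by keeping only the term $i=1$ in \eqref{rec}. It implies $b_{j-i}\leq24^{1-i}b_{j-1}$ for all $i\geq1$. The lower bound now follows from \eqref{rec}, since
$$\sum_{i\geq1}\sigma(i)\,24^{1-i}\leq\sum_{i\geq1}\binom{i+1}2\,24^{1-i}=\Big(\frac{24}{23}\Big)^3<\frac87.\qedhere$$
\end{proof}

\begin{lemma}\label{far}
For all real $t\leq\lfloor(m+1)/2\rfloor$ we have
$$\tilde A(t)\leq\frac{11}{20}\cdot\frac{A(m)}{b_m}\,B(t).$$
\end{lemma}

\begin{proof}
Both sides vanish for $t\leq0$ and are affine between consecutive integers. So we may assume that $t=J$ is an integer with $1\leq J\leq(m+1)/2$. Put $X_i:=f(i)\,b_{m-i}/b_{m-1}$ for $i\geq1$. By Lemma \ref{ratio},
\begin{equation}\label{ref}
\frac{A(m)}{b_m}=\frac{b_{m-1}}{b_m}\sum_{i\geq1}X_i\geq\frac78\cdot\frac1{24}\sum_{i\geq1}X_i.
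\end{equation}
For $1\leq l\leq J-1$ we have $J-l\leq(m-l)/2$, so the same lemma gives
$$\frac{b_{J-l-1}}{b_{J-l}}\leq\frac{m-l}{48m}\leq\frac47\cdot\frac{b_{m-l-1}}{b_{m-l}}.$$
Multiplying these inequalities we get $f(i)\,b_{J-i}/b_{J-1}\leq(4/7)^{i-1}X_i$. Since $B(J)\geq24\,b_{J-1}$, it follows that
\begin{equation}\label{cmp}
\frac{A(J)}{B(J)}\leq\frac1{24}\sum_{i\geq1}\Big(\frac47\Big)^{i-1}X_i.
\end{equation}

As $m\geq5$, Lemma \ref{ratio} and \eqref{values} give
$$\frac{X_2}{X_1}\geq210\cdot\frac78\cdot\frac4{120}>6,\qquad\frac{X_3}{X_2}\geq60\cdot\frac78\cdot\frac3{120}>\frac54.$$
Therefore
$$\sum_{i\geq1}\Big(\Big(\frac47\Big)^{i-1}-0.48\Big)X_i\leq0.52X_1+0.092X_2-0.153X_3<0.$$
The lemma follows from \eqref{ref} and \eqref{cmp}, because $\frac87\cdot0.48<\frac{11}{20}$.
\end{proof}

\begin{lemma}\label{near}
For each $r\in\{1,\ldots,p-1\}$ we have
$$\sum_{\substack{y\in rx+L\\Q(y)<m/2}}\tilde A(m-Q(y))\leq\frac{A(m)}{20}.$$
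\end{lemma}

\begin{proof}
By Lemma \ref{ratio} we have $A(J-1)\leq A(J)/24$ for all integers $J\leq m$. So
\begin{equation}\label{decay}
\tilde A(m-Q(y))\leq24^{-\lfloor Q(y)\rfloor}A(m).
\end{equation}

The minimal vectors $v$ of $L$ form a spherical $11$-design (\cite{Venkov}, \cite[Chapter 7, Theorem 23]{CS}). Hence the means of $(y\cdot v)^2$ and of $(y\cdot v)^4$ over these vectors are
$$\frac{4(m+1)Q(y)}{24m}\qquad\text{and}\qquad\frac{3\big(4(m+1)Q(y)\big)^2}{24m(24m+2)}.$$
For $y\in Y$ the numbers $y\cdot v$ are integers, so the second mean is at least the first. This gives $Q(y)\geq(12m+1)/(6m+6)>5/3$. Thus, for all $y\in Y$,
\begin{equation}\label{single}
\tilde A(m-Q(y))\leq\frac13A(m-1)+\frac23A(m-2)<\frac{A(m)}{64}.
\end{equation}

Let $y_1,\ldots,y_N$, with $N\geq1$, be distinct vectors of $rx+L$ such that $Q(y_i)<\beta$. Then
$$\binom N2(m+1)\leq\sum_{i<j}Q(y_i-y_j)\leq N\sum_iQ(y_i)<N^2\beta,$$
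that is, $(N-1)(m+1)<2\beta N$. So the coset contains at most $m$ vectors with $Q(y)<m/2$, at most two with $Q(y)<2$, and at most one with $Q(y)<(m+1)/4$.

We apply \eqref{single} to the shortest vectors and \eqref{decay} to the others. If $m\leq10$, the sum in the statement is at most $(\frac2{64}+\frac{10}{576})A(m)$. If $m\geq11$, it is at most
$$\Big(\frac1{64}+m\cdot24^{-\lfloor(m+1)/4\rfloor}\Big)A(m)\leq\Big(\frac1{64}+\frac{14}{24^3}\Big)A(m).$$
Both bounds are smaller than $A(m)/20$.
\end{proof}

If $Q(y)\geq m/2$, then $m-Q(y)\leq\lfloor(m+1)/2\rfloor$ and Lemma \ref{far} applies. Together with Lemmas \ref{upper} and \ref{near} this gives
$$\sum_{y\in Y}\tilde A(m-Q(y))\leq\Big(\frac{11}{20}\cdot\frac32+\frac1{20}\Big)(p-1)A(m)=\frac78\,(p-1)A(m).$$
Since $\frac78<\frac{10}{11}$, this contradicts Lemma \ref{lower}. Hence the sublattice $M$ does not exist, and we have proved part (b) of Theorem \ref{main}.

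\begin{theorem}
An extremal even unimodular lattice of dimension $24m$ is generated by its minimal vectors. In particular it is determined by their configuration, and its automorphism group is the full symmetry group of this configuration.
\end{theorem}

\end{document}
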